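\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
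\numberwithin{equation}{section}

\begin{document}

\title[Kotani theory for non-selfadjoint Dirac operators]
{Weyl solutions and Kotani theory for non-selfadjoint Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kotani theorem for the non-selfadjoint Dirac type expression
\[
D(Q)y=i\begin{pmatrix}I_p&0\\0&-I_m\end{pmatrix}\frac{dy}{dx}
-i\begin{pmatrix}0&q(x)\\q^*(x)&0\end{pmatrix}y,
\]
the Lax operator of the focusing scalar, vector and matrix nonlinear Schr\"odinger equations. The potential $q$ is any stationary ergodic process of finite mean power. In the scalar case the theorem says that if the density of states charges the real axis, then $q$ is deterministic. Thus any amount of unpredictability moves the whole density of states off the real axis. For matrices of arbitrary size the theorem takes the form of a sharp universal lower bound for the balayage of the non-real density of states.

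We also show that Weyl solutions exist outside a set of finite length on almost every horizontal line in the upper half-plane, even when the spectrum fills the plane, and that their initial values on any set of positive area determine the potential. The Herglotz property, on which the selfadjoint theory rests, is not available. It is replaced by subharmonicity and a telescoping argument over scales.
\end{abstract}

\maketitle

\section{Introduction}

Let $p,m\ge1$ and $n=p+m$. This paper concerns the Dirac type expression
\begin{equation}\label{D}
D(Q)y=J_n\frac{dy}{dx}+Q(x)y
\end{equation}
with
\begin{equation}\label{JQ}
J_n=i\Sigma,\qquad \Sigma=\begin{pmatrix}I_p&0\\0&-I_m\end{pmatrix},\qquad
Q=-i\begin{pmatrix}0&q\\q^*&0\end{pmatrix}=-Q^*,
\end{equation}
where $q$ is a $p\times m$ matrix function. For $p=m=1$ it is the Zakharov--Shabat operator of the focusing nonlinear Schr\"odinger (NLS) equation \cite{ZS}. Other sizes correspond to the vector and matrix NLS equations.

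Brown, Klaus, Malamud, Mogilevskii and Wood \cite{BKMMW}, extending \cite{CGHL}, proved that \eqref{D} has a single closed realization between its minimal and maximal operators in $L^2(\R,\C^n)$, for every locally integrable $Q$. On $\R_+$ they constructed Weyl solutions, that is, square integrable solutions of $D(Q)y=zy$, in two situations. In the first, the minimal operator $D^+_{\min}(Q)$ is $j$-symmetric and $z$ lies in its field of regularity $\wh\rho(D^+_{\min}(Q))$. In the second, $\im Q$ is bounded and $z$ lies outside a horizontal strip; see also \cite{FKRS}. Both results stay away from the spectrum. For stationary random wave fields, which are the non-decaying potentials studied in the theory of soliton gases \cite{ET}, the spectrum can be the whole plane (Remark \ref{rem-empty}).

In the selfadjoint case, the central result obtained from Weyl solutions for stationary potentials is Kotani's theorem \cite{Kot}: if the Lyapunov exponent vanishes on a set of positive Lebesgue measure, then the past of the potential determines its future. It has been extended to strips \cite{KS}, to selfadjoint Dirac operators \cite{SS} and recently to some long range operators \cite{GJY}. The classical proofs use the Herglotz property of the Weyl function, which fails for \eqref{D}, \eqref{JQ}. So does the literal statement, because the transfer matrices are unitary for real $z$ and the Lyapunov exponent vanishes on $\R$ for every potential.

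By \cite{DS}, however, Kotani's hypothesis is equivalent to asking that the absolutely continuous part of the density of states charge the zero set of the exponent. We show that in this form the theorem holds on the real axis without selfadjointness.

Throughout, $\PP$ is a probability measure on $\Omega=L^2_\loc(\R,\C^{p\times m})$ which is invariant and ergodic under the shifts $\tau_tq=q(\cdot+t)$ and has finite mean power:
\[
\mathcal P:=\E\int_0^1\tr q(x)q^*(x)\,dx<\infty .
\]
The potential is called \emph{deterministic} if $q|_{\R_+}$ is almost surely a measurable function of $q|_{\R_-}$. Let $\gamma_1(z)\ge\dots\ge\gamma_n(z)$ be the Lyapunov exponents of $D(Q)y=zy$, and put
\begin{equation}\label{gamma}
\gamma(z)=\gamma_1(z)+\dots+\gamma_p(z)-(p-1)\im z,\qquad \mu=\frac1{2\pi}\Delta\gamma .
\end{equation}
The measure $\mu$ on $\C$ is the \emph{density of states}. It counts eigenvalues per unit length (Proposition \ref{dos}). Its part in the open upper half-plane $\C_+$ is known as the density of solitons.

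\begin{theorem}\label{main1}
Let $p=m=1$. If $\mu(\R)>0$, then the potential is deterministic.
\end{theorem}

To state the result for arbitrary $p$ and $m$, set
\begin{equation}\label{b}
b(\xi)=\int_{\C_+}\frac{2\im w}{|\xi-w|^2}\,d\mu(w),\qquad \xi\in\R .
\end{equation}
Thus $b(\xi)\,d\xi/2\pi$ is the balayage of the density of solitons onto $\R$.

\begin{theorem}\label{main2}
Let $p,m\ge1$. If $b(\xi)<1$ on a set of positive Lebesgue measure, then the potential is deterministic.
\end{theorem}

The constant $1$ is optimal for all $p$ and $m$ (Remark \ref{rem-sharp}). No independence, mixing, smoothness or boundedness is assumed. In the scalar case we obtain the following description, which does not depend on the law of the potential.

\begin{corollary}\label{cor}
Let $p=m=1$ and suppose that the potential is not deterministic. Then:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\mu(\R)=0$, and $b(\xi)=1$ for a.e.\ $\xi\in\R$;
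\item $\gamma(\xi+i\eta)=o(\eta)$ as $\eta\downarrow0$ for a.e.\ $\xi\in\R$;
\item almost surely, $\wh\rho(D^+_{\min}(Q))$ contains no half-disc $\{z\in\C_+:|z-\xi|<r\}$ with $\xi\in\R$. Hence the non-real spectrum of $D(Q)$ on the line accumulates at every real point.
\end{enumerate}
\end{corollary}

For instance, the real bands of a periodic potential lose all their states when an independent non-deterministic mixing noise is added, however weak.

The proofs rely on an existence and uniqueness theorem for Weyl solutions which is valid inside the spectrum. Let $\gN(z;q)\subset\C^n$ be the space of initial values $y(0)$ of the $L^2(\R_+,\C^n)$ solutions of $D(Q)y=zy$, and let
\[
G=\{z\in\C_+:\gamma(z)>0\}.
\]

\begin{theorem}\label{weyl}
For every $\eta>0$ the set $\{\xi\in\R:\xi+i\eta\notin G\}$ has length at most $\pi\mathcal P/(2\eta)$. There is a set $\Omega_0\subset\Omega$ of full probability with the following properties.
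\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item If $q\in\Omega_0$, then $\dim\gN(z;q)=m$ for a.e.\ $z\in G$.
\item If $q,\wt q\in\Omega_0$ and $\gN(z;q)=\gN(z;\wt q)$ on a subset of $G$ of positive area, then $q=\wt q$ a.e.\ on $\R_+$.
\end{enumerate}
\end{theorem}

For bounded $q$, Borg--Marchenko theorems for the Weyl function in a half-plane above the spectrum were proved in \cite{FKRS}. In (ii) no analyticity in $z$ is available.

The formula $\mu=\Delta\gamma/2\pi$ is the Thouless formula; see \cite{CS} for the subharmonic approach and \cite{GK} for non-Hermitian Jacobi matrices. Kazakopoulos and Moustakas \cite{KM} computed $\gamma$ for the Zakharov--Shabat operator with complex white noise of intensity $D$ and found $\gamma(\xi+i\eta)=\eta\coth(2\eta/D)-D/2$. This function has zero slope at the real axis. Corollary \ref{cor} shows that the same is true of every non-deterministic scalar potential of finite power.

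To prove Theorem \ref{main2} we take two potentials with the same past and different futures, and follow the angle between their approximate Weyl subspaces through $K$ dyadic values of $\im z$. By Theorem \ref{weyl} the angle is initially non-zero. Its negative logarithm is superharmonic up to errors which telescope, so the angle typically stays above an arbitrarily small negative power of $K$. On the other hand, where $b<1$, a quantitative mean ergodic theorem shows that at one of these scales the common past determines both subspaces up to a fixed negative power of $K$.

Section 2 collects abstract tools. Section 3 treats the density of states and proves Theorem \ref{weyl}. Section 4 contains the proofs of Theorems \ref{main1} and \ref{main2} and of Corollary \ref{cor}.

\section{Subharmonic functions and products of matrices}

The results of this section involve no differential operators. For the standard potential theory used here we refer to \cite{AG}.

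\subsection{Subharmonic functions in a half-plane}

\begin{definition}
The class $\cS$ consists of the subharmonic functions $v$ in $\C_+$ such that $|v(z)|\le C\im z$ for some $C$. For $\xi\in\R$ and $r,R>0$ we write
\[
\cN_rv(\xi)=\frac2{\pi r}\int_0^\pi v(\xi+re^{i\theta})\sin\theta\,d\theta,\qquad
\|v\|_R=\frac1{R^3}\int_{\C_+\cap\{|z|<R\}}|v|\,dA,
\]
where $dA$ is area measure.
\end{definition}

\begin{lemma}\label{rep}
Let $v\in\cS$ and $\nu=\Delta v/2\pi$. There is a real number $\alpha(v)$ such that
\begin{align}
v(z)&=\alpha(v)\im z-\int_{\C_+}\log\Big|\frac{z-\overline w}{z-w}\Big|\,d\nu(w),\label{riesz}\\
\cN_rv(\xi)&=\alpha(v)-\int_{\C_+}\frac{2\im w}{\max(r,|\xi-w|)^2}\,d\nu(w).\label{carleman}
\end{align}
In particular $v\le\alpha(v)\im z$, and $\cN_rv(\xi)$ is nondecreasing in $r$ with limit $\alpha(v)$. If $\|v-a\im z\|_R\to0$ along a sequence $R\to\infty$, then $\alpha(v)=a$.
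\end{lemma}

\begin{proof}
Apply the Riesz decomposition to the nonnegative superharmonic function $C\im z-v$. Its harmonic part lies between $0$ and $2C\im z$, so it is a multiple of $\im z$. This gives \eqref{riesz}. Expanding the logarithm in a Fourier series on the semicircle gives \eqref{carleman}. The last assertion follows from
\[
\Big|\frac1{R^3}\int_0^Rr^2\bigl(\cN_rv(0)-a\bigr)\,dr\Big|\le\frac2\pi\|v-a\im z\|_R .\qedhere
\]
\end{proof}

The next lemma will take the place of analytic continuation.

\begin{lemma}\label{dich}
Let $v,v_1\in\cS$ be nonnegative, and suppose that $v_1(z)\in\{0,v(z)\}$ for a.e.\ $z$. Then $v_1=0$ or $v_1=v$.
\end{lemma}

\begin{proof}
Locally bounded subharmonic functions belong to $W^{1,2}_\loc$. Put $v_2=v-v_1$ and $\chi_\eps=\min(1,v_2/\eps)$. Almost everywhere on $\{v_2>0\}$ we have $v_1=0$, and hence $\nabla v=\nabla v_2$. For $0\le\phi\in C_c^\infty(\C_+)$ it follows that
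\[
0\ge\int\nabla v\cdot\nabla(\phi\chi_\eps)\,dA\ge\int\chi_\eps\nabla v_2\cdot\nabla\phi\,dA .
\]
Letting $\eps\to0$ gives $\Delta v_2\ge0$. Subharmonic functions which agree a.e.\ agree everywhere, so $v_2\in\cS$ and $v=v_1+v_2=\max(v_1,v_2)$. By Lemma \ref{rep},
\[
\alpha(v_1)+\alpha(v_2)=\alpha(v)\le\max(\alpha(v_1),\alpha(v_2)).
\]
Both numbers $\alpha(v_j)$ are nonnegative, so one of them vanishes. The corresponding function $v_j$ is zero.
\end{proof}

\subsection{Harmonic majorants in a strip}
For a bounded interval $\cI$ write $[v]_y=|\cI|^{-1}\int_\cI v(\xi+iy)\,d\xi$.

\begin{lemma}\label{strip}
Let $v$ be bounded and continuous in the strip $y_0\le\im z\le y_1$ and subharmonic in its interior. Let $h$ be the bounded harmonic function with the same boundary values. Then $v\le h$, and the following hold.
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item If $y=(1-\lambda)y_0+\lambda y_1$ with $0<\lambda<1$, then, with an absolute constant $C$,
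\[
\bigl|[h]_y-(1-\lambda)[v]_{y_0}-\lambda[v]_{y_1}\bigr|\le C\,\frac{y_1-y_0}{|\cI|}\,\sup|v| .
\]
\item If $y_0=0$, $y_1=2\eta$, $v\ge0$, $v|_\R=0$ and $|\xi-\xi_0|\le\eta$, then
\[
h(\xi+i\eta)\ge\frac\eta8\,\limsup_{y\downarrow0}\frac{v(\xi_0+iy)}y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $v\le h$ is the maximum principle for bounded functions. The Poisson kernel of the upper edge of the strip $0<\im z<L$ is
\[
k_y(s)=\frac1{2L}\,\frac{\sin(\pi y/L)}{\cosh(\pi s/L)+\cos(\pi y/L)},
\]
and that of the lower edge is $k_{L-y}$. We have $\int k_y\,ds=y/L$ and $\int|s|k_y\,ds\le CL$. Translating $\cI$ by $s$ changes an average of $v$ by at most $2|s|\sup|v|/|\cI|$. This proves (i).

If $L=2\eta$ and $|s-s'|\le\eta$, then
\[
\lim_{y\downarrow0}\frac{k_y(s)}y\le\frac\pi{2\eta}k_\eta(s)
\le\frac{\pi e^{\pi/2}}{2\eta}k_\eta(s')\le\frac8\eta k_\eta(s').
\]
Integrating against the values of $v$ on the upper edge and using $v\le h$ proves (ii).
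\end{proof}

\subsection{An angle between matrices}
For non-zero matrices $A,B$ with the same number of columns put
\[
W(A,B)=\max_{|a|=|a'|=1}|aA\wedge a'B|,\qquad d(A,B)=\frac{W(A,B)}{\|A\|\,\|B\|}\in[0,1],
\]
where $a,a'$ are row vectors. For row vectors $A,B$, the number $d(A,B)$ is the sine of the angle between the complex lines they span. In general it is unchanged when $A$ or $B$ is multiplied on the left by a unitary matrix or a non-zero scalar. If $A,B$ depend holomorphically on $z$, then $\log W(A,B)$ is subharmonic or identically $-\infty$.

\begin{lemma}\label{angle}
Whenever the expressions are defined,
\begin{align}
d(A,B)&\le d(A,A')+d(A',B),\label{tri}\\
d(A,BA)&\le\frac{\|\wedge^2A\|\,\|B\|}{\|A\|\,\|BA\|}.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
Choose a unit vector of the form $r=aA'/\|A'\|$ with $|a|=1$. The sine of the angle is a metric on lines, so $|u\wedge u'|\le|u\wedge r|+|r\wedge u'|$ whenever $|u|,|u'|\le1$. This gives \eqref{tri}. Inequality \eqref{prod} follows from $aA\wedge a'BA=(a\wedge a'B)(\wedge^2A)$.
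\end{proof}

\section{Ergodic Dirac type operators}

\subsection{Transfer matrices and the density of states}
Let $Y_t(z)=Y_t(z;q)$ be the fundamental matrix of $D(Q)y=zy$ at the point $t\in\R$:
\[
\frac{d}{dt}Y_t=\left(-iz\Sigma+\begin{pmatrix}0&q(t)\\-q^*(t)&0\end{pmatrix}\right)Y_t,\qquad Y_0=I .
\]
Then $Y_t(z)^{-1}=Y_t(\overline z)^*$ and $\|Y_t(z)\|\le e^{|t\im z|}$. We shall work with
\[
T_t(z)=e^{i(p-1)zt}\wedge^pY_t(z),
\]
which equals $Y_t(z)$ if $p=1$. It is a cocycle: $T_{t+s}(z;q)=T_s(z;\tau_tq)T_t(z;q)$. It solves $T'=(-izS+P(t))T$, where $P(t)$ is skew-Hermitian and independent of $z$, and $S$ is a constant Hermitian matrix. The eigenvalue $1$ of $S$ is simple, and all other eigenvalues lie in $[-n,-1]$. Therefore $T_t(\xi)$ is unitary for $\xi\in\R$, and
\begin{equation}\label{bounds}
\|T_t(z)\|\le e^{t\im z},\qquad\|T_t(z)^{-1}\|\le e^{nt\im z},\qquad\|\wedge^2T_t(z)\|\le1
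\end{equation}
for $t\ge0$ and $\im z\ge0$.

We use Oseledets' theorem in the following form \cite{Rue}. For each $z$, almost surely, $(Y_t^*Y_t)^{1/2t}$ converges as $t\to\infty$ to a matrix $\Lambda$ with non-random eigenvalues $e^{\gamma_j(z)}$. Moreover, for every $y_0\ne0$, $|Y_ty_0|^{1/t}$ converges to the largest eigenvalue of $\Lambda$ whose eigenspace is not orthogonal to $y_0$. When this holds we call $z$ \emph{typical} for $q$. By Fubini's theorem, the set $\Omega_1$ of potentials for which a.e.\ $z$ is typical has full probability.

At typical points $t^{-1}\log\|T_t(z)\|\to\gamma(z)$. The continuous subharmonic functions
\[
F_t(z)=t^{-1}\E\log\|T_t(z)\|
\]
decrease to $\gamma$ along $t=2^k$. Hence $\gamma$ is subharmonic in $\C$, and $F_t,\gamma\in\cS$ by \eqref{bounds}.

For isometries $U,V:\C^p\to\C^n$ consider \eqref{D} on $[0,t]$ with the boundary conditions $y(0)\in\ran U$ and $V^*y(t)=0$. Its eigenvalues are the zeros of $\det V^*Y_t(z)U$. Let $\nu_t$ be the counting measure of these zeros, averaged over independent uniformly distributed $U$ and $V$.

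\begin{proposition}\label{dos}
For $q\in\Omega_1$, $t^{-1}\nu_t\to\mu$ vaguely on $\C$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For a fixed isometry $U$, the mean of $\log|\det V^*U|$ over $V$ is a finite constant $-C_0$ independent of $U$. So the mean of $\log|\det V^*Y_tU|$ over $V$ equals $\log\|\wedge^p(Y_tU)\|-C_0$. If the columns of $V_0$ are the first $p$ right singular vectors of $Y_t$, then
\[
\|\wedge^pY_t\|\,|\det V_0^*U|\le\|\wedge^p(Y_tU)\|\le\|\wedge^pY_t\| .
\]
Hence the mean over both $U$ and $V$ differs from $\log\|\wedge^pY_t\|$ by at most $2C_0$. After division by $t$ it converges in $L^1_\loc(\C)$ to $\gamma+(p-1)\im z$. Now apply $\Delta/2\pi$.
\end{proof}

The following estimate is a version of the first Zakharov--Shabat trace formula.

\begin{lemma}\label{trace}
For every $\eta>0$,
\begin{equation}\label{tr}
0\le\int_\R\bigl(\eta-\gamma(\xi+i\eta)\bigr)\,d\xi\le\frac\pi2\mathcal P .
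\end{equation}
Consequently $\|\im z-\gamma\|_R\le\pi\mathcal P/(2R^2)$ and $\alpha(\gamma)=1$.
\end{lemma}

\begin{proof}
Let $u(x,z)$ be the upper left $p\times p$ block of $e^{izx}Y_x(z)$. For $x\ge0$ and $z\in\C_+$ we have $\|u\|\le1$ and
\[
u'(x,z)=-q(x)\int_0^xe^{2iz(x-s)}q^*(s)u(s,z)\,ds .
\]
Fix $t$, take $z=iR$ and let $R\to\infty$. Young's inequality gives $u=I+O(1/R)$ uniformly on $[0,t]$. Since $2Re^{-2Rs}\mathbf 1_{s>0}$ is an approximate identity, $2R(I-u(t,iR))\to\int_0^tqq^*\,dx$.

The function $\psi(z)=-\log|\det u(t,z)|$ is therefore nonnegative and superharmonic, with $R\psi(iR)\to\frac12\int_0^t\tr qq^*\,dx$. In the half-plane $\im z>\eta$ it majorizes the Poisson integral of its boundary values. Evaluating at $iR$ and letting $R\to\infty$, we obtain
\[
\int_\R\psi(\xi+i\eta)\,d\xi\le\frac\pi2\int_0^t\tr qq^*\,dx .
\]
As $e^{-izt}\det u(t,z)$ is an entry of $T_t(z)$, we have $0\le t\im z-\log\|T_t(z)\|\le\psi(z)$. Divide by $t$, take expectations and use Fatou's lemma. This proves \eqref{tr}, and Lemma \ref{rep} gives $\alpha(\gamma)=1$.
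\end{proof}

\subsection{The density of states near the real axis}
For $\xi\in\R$ define the Hermitian matrices
\[
N(x,\xi)=T_x(\xi)^*ST_x(\xi),\qquad A_t(\xi)=\frac1t\int_0^tN(x,\xi)\,dx .
\]
The largest eigenvalue of $tA_t(\xi)$ is a subadditive process. By Kingman's theorem, for each $\xi$, almost surely
\begin{equation}\label{c}
\lim_{t\to\infty}\lmax(A_t(\xi))=c(\xi):=\inf_{t=2^k}\E\,\lmax(A_t(\xi)).
\end{equation}
The matrix $X_x=T_x(\xi)^{-1}T_x(\xi+\zeta)$ solves
\begin{equation}\label{inter}
\frac d{dx}X_x=-i\zeta N(x,\xi)X_x,\qquad X_0=I .
\end{equation}
For fixed $t$ this gives $X_t=e^{-i\zeta tA_t(\xi)}+O(|\zeta|^2)$ uniformly in $q$. Hence
\begin{equation}\label{slope}
\log\|T_t(\xi+\zeta)\|=t\,\lmax(A_t(\xi))\im\zeta+O(|\zeta|^2),\qquad\zeta\to0,\ \zeta\in\C_+ .
\end{equation}

\begin{proposition}\label{sumrule}
For every $\xi\in\R$,
\[
c(\xi)=\lim_{r\downarrow0}\cN_r\gamma(\xi)=1-b(\xi).
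\]
If $p=m=1$, then $c\ge0$ and $\mu|_\R=\pi^{-1}c(\xi)\,d\xi$.
\end{proposition}

\begin{proof}
By \eqref{slope} and Lemma \ref{rep}, $\E\lmax(A_t(\xi))=\inf_r\cN_rF_t(\xi)$. Take the infimum over $t=2^k$ and interchange the two infima. This gives $c(\xi)=\inf_r\cN_r\gamma(\xi)$, which equals $1-b(\xi)$ by \eqref{carleman} and Lemma \ref{trace}.

If $p=m=1$, then $\det Y_t=1$, so $\gamma(\overline z)=\gamma(z)\ge0$ and $c\ge0$. Extend \eqref{riesz}, with $v=\gamma$, evenly across $\R$ and apply $\Delta$. The part carried by $\R$ is $2\,d\xi$ for the function $|\im z|$, and $4\im w\,|\xi-w|^{-2}d\xi$ for the extended kernel. Thus $2\pi\mu|_\R=2(1-b(\xi))\,d\xi$.
\end{proof}

\subsection{Weyl solutions on the half-line}
A tilde will mark objects associated with the potential $\wt q$, and $W_t=W(T_t,\wt T_t)$.

\begin{proof}[Proof of Theorem \ref{weyl}]
The bound on the length follows from \eqref{tr}, since $\gamma\le\im z$.

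\emph{Step 1: existence.} Let $z\in G$ be typical for $q$. We have $\gamma_j\le\im z$ for all $j$, and $\|\wedge^{p+1}Y_t\|\le e^{(p-1)t\im z}$. Hence
\[
\gamma_p(z)\ge\gamma(z)>0>-\gamma(z)\ge\gamma_{p+1}(z).
\]
So $\gN(z;q)$ is the spectral subspace of $\Lambda$ for its $m$ smallest eigenvalues. This proves (i) for $q\in\Omega_1$.

The largest eigenvalue of $\wedge^p\Lambda$ is simple. Let $\rho=\rho(z;q)$ be a corresponding unit row eigenvector. Then $\rho^*$ is a Pl\"ucker vector of $\gN(z;q)^\perp$, so $\gN(z;q)=\gN(z;\wt q)$ if and only if $d(\rho,\wt\rho)=0$. The top singular direction of $T_t$ converges to that of $\rho$. By \eqref{bounds}, the ratio of the second singular value to the first is at most $\|T_t\|^{-2}$. Thus $d(T_t,\rho)\to0$, and Lemma \ref{angle} gives
\begin{equation}\label{rate}
d(T_t,\rho)\le\sum_{k\ge0}d(T_{t+k},T_{t+k+1})\le e^{-2\gamma(z)t+o(t)} .
\end{equation}

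\emph{Step 2: the set $\Omega_0$.} For rational $t>0$ and $z\in\C_+$ put
\[
\beta_t(z)=\liminf_{k\to\infty}\Bigl(t\im z+\log\|T_{kt}(z;\tau_tq)\|-\log\|T_{(k+1)t}(z;q)\|\Bigr).
\]
The expressions in brackets are nonnegative. Their expectations have Ces\`aro limit $t(\im z-\gamma(z))$. By Fatou's lemma $\E\beta_t\le t(\im z-\gamma)$, so $\E\|\beta_t\|_R=O(R^{-2})$ by Lemma \ref{trace}. Let $\Omega_0$ be the set of $q\in\Omega_1$ such that, for every rational $t>0$, $\|\beta_t\|_R\to0$ as $R\to\infty$ through the integers. This set has full probability. At a typical point $z\in G$, we apply \eqref{prod} to $d(T_t,T_{(k+1)t})$ and let $k\to\infty$ to obtain
\begin{equation}\label{buse}
\|T_t\|\,d(T_t,\rho)\le e^{\beta_t-t\im z}.
\end{equation}

\emph{Step 3: continuation.} Let $q,\wt q$ be as in (ii), and let $G'$ be the set of $z\in G$ at which $\gN(z;q)\ne\gN(z;\wt q)$. The functions $(2t)^{-1}\log^+W_t$ are subharmonic and lie between $0$ and $\im z$. They converge a.e.\ on $G'$ to $\gamma$, because there $d(T_t,\wt T_t)\to d(\rho,\wt\rho)>0$. They converge to $0$ a.e.\ on $G\setminus G'$ by \eqref{rate}, and a.e.\ outside $G$ because $W_t\le\|T_t\|\|\wt T_t\|$.

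So $\gamma\mathbf 1_{G'}$ agrees a.e.\ with a nonnegative member $v_1$ of $\cS$. Apply Lemma \ref{dich} with $v=\max(\gamma,0)$. Since $G\setminus G'$ has positive area, $v_1\neq v$. Hence $G'$ has zero area.

\emph{Step 4: finite intervals.} Fix a rational $t>0$. By Step 3, \eqref{tri} and \eqref{buse}, we have $W_t\le e^{\beta_t}+e^{\wt\beta_t}$ a.e.\ on $G$. Outside $G$ we have $\log^+W_t\le2t\im z\le2t(\im z-\gamma)$. Therefore
\[
0\le\log^+W_t\le\log2+\beta_t+\wt\beta_t+2t(\im z-\gamma)\qquad\text{a.e.\ in }\C_+ .
\]
Lemma \ref{rep} gives $\alpha(\log^+W_t)=0$, and so
\begin{equation}\label{W1}
W_t(z)\le1,\qquad\im z\ge0 .
\end{equation}

\emph{Step 5: Liouville's theorem.} We use the standard asymptotics for integrable coefficients, $Y_t(z)=e^{-izt\Sigma}+o(e^{t|\im z|})$ as $|z|\to\infty$, together with $Y_t(z)^{-1}=Y_t(\overline z)^*$. For large $z$ with $\im z\ge0$ they give the block factorization
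\[
Y_t=\begin{pmatrix}I&0\\L&I\end{pmatrix}
\begin{pmatrix}Z_1&0\\0&Z_2\end{pmatrix}
\begin{pmatrix}I&\Phi\\0&I\end{pmatrix}.
\]
Here $L=o(1)$, while $Z_1=(Y_t)_{11}$ and $Z_2^{-1}=(Y_t^{-1})_{22}$ are both of the form $e^{-izt}(I+o(1))$.

One row of $T_t$ is $e^{-izt}(1+o(1))$ times the vector of maximal minors of $(I\ \ \Phi)$. These minors include $1$ and, up to sign, all entries of $\Phi$. Hence \eqref{W1} implies $\wt\Phi-\Phi=O(e^{-2t\im z})$. It follows that the entire function
\[
\Xi:=\wt Y_tY_t^{-1}=\begin{pmatrix}I&0\\\wt L&I\end{pmatrix}
\begin{pmatrix}\wt Z_1Z_1^{-1}&\wt Z_1(\wt\Phi-\Phi)Z_2^{-1}\\0&\wt Z_2Z_2^{-1}\end{pmatrix}
\begin{pmatrix}I&0\\-L&I\end{pmatrix}
\]
is bounded for $\im z\ge0$. Interchanging $q$ and $\wt q$ shows that $\Xi(\overline z)^*=Y_t(z)\wt Y_t(z)^{-1}$ is bounded there too. So $\Xi$ is constant, and letting $z\to+\infty$ gives $\Xi=I$. Thus $Y_t=\wt Y_t$ for all rational $t>0$, hence for all $t>0$, and $q=\wt q$ a.e.\ on $\R_+$.
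\end{proof}

\begin{remark}\label{rem-empty}
Suppose that $\PP$ has full support in $\Omega$. Then almost every $q$ has translates $\tau_tq$, $t\to+\infty$, which approximate any prescribed one-soliton potential in $L^2_\loc$. Every non-real number is an eigenvalue of such a potential. Cutting off and translating the eigenfunction shows that $\wh\rho(D^+_{\min}(Q))=\emptyset$. So Theorem \ref{weyl} covers potentials for which the existence results of \cite{BKMMW,CGHL} give no information.
\end{remark}

\section{Real states and determinism}

\subsection{Two futures and a sequence of scales}
Assume the hypothesis of Theorem \ref{main2}. By Proposition \ref{sumrule} there is $c_0>0$ such that $\mathcal E=\{\xi:c(\xi)>c_0\}$ has positive measure.

Let $(q,\wt q)$ be a random pair of potentials, each of law $\PP$, which coincide on $\R_-$ and are conditionally independent given this restriction. We keep the symbols $\PP$ and $\E$ for the pair. Put $\cD=\{q\ne\wt q\}$. If $\PP(\cD)=0$, then the conditional law of $q|_{\R_+}$ is almost surely a point mass, and the potential is deterministic. We fix $\delta\in(0,1)$ and shall prove
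\begin{equation}\label{goal}
\PP(\cD)\le C\delta .
\end{equation}
From now on, constants $C$ depend only on $n$ and $c_0$.

By the Lebesgue density theorem there is a bounded interval $\cI$ with $|\cI\setminus\mathcal E|<\delta|\cI|$. Sets of triples $(\xi,q,\wt q)$ with $\xi\in\cI$ will be measured by $|\cI|^{-1}d\xi\times\PP$. For a random function $v$ on $\C_+$ we write $\langle v\rangle_\eta=\E[v]_\eta$.

By \eqref{c} we can fix $t_*$ so large that the random open set
\[
B=\{\xi\in\R:\ \lmax(A_t(\xi))<c_0\text{ or }\lmax(\wt A_t(\xi))<c_0\text{ for some }t\ge t_*\}
\]
satisfies
\begin{equation}\label{B}
\E|B\cap\cI|<\delta|\cI| .
\end{equation}
Let $\omega(z)$ be the Poisson integral of $\mathbf 1_B$ in $\C_+$. Then $\langle\omega\rangle_\eta<\delta$ for all small $\eta$.

Define
\[
\ff_t=\log^+\|T_t\|,\qquad g_t=\ff_t+\wt\ff_t-\log W_t\in[0,\infty].
\]
We have $g_t\ge-\log d(T_t,\wt T_t)$, with equality if $\ff_t$ and $\wt\ff_t$ are positive. By Theorem \ref{weyl}, Step 1 of its proof and Fubini's theorem, almost every $\eta>0$ has the following property.
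\begin{itemize}
\item[$(*)$] For almost every triple with $(q,\wt q)\in\cD$, at the point $\xi+i\eta$ either $\ff_t/t\to0$ or $g_t$ has a finite limit as $t\to\infty$.
\end{itemize}
Fix $\eta_*$ such that all the numbers $2^{-j}\eta_*$, $j\ge0$, have property $(*)$.

Two kinds of error will occur, and both are controlled by
\[
f(t,\eta)=\frac{\langle\ff_t\rangle_\eta}{t\eta}\in[0,1].
\]
The first is the defect of additivity $e_t(z)=\ff_t(z;q)+\ff_t(z;\tau_tq)-\ff_{2t}(z;q)\ge0$. By stationarity,
\begin{equation}\label{def1}
\langle e_t\rangle_\eta=2t\eta\bigl(f(t,\eta)-f(2t,\eta)\bigr).
\end{equation}
The second is the defect of harmonicity. Let $h_{t,\eta}$ be the harmonic majorant of $\ff_t$ in $0\le\im z\le2\eta$ given by Lemma \ref{strip}. Part (i) of that lemma yields, with an absolute constant $C_1$,
\begin{equation}\label{def2}
0\le\langle h_{t,\eta}-\ff_t\rangle_\eta\le t\eta\bigl(f(t,2\eta)-f(t,\eta)+C_1\eta/|\cI|\bigr).
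\end{equation}
Hence the nonnegative function $\wh f(t,\eta)=f(t,\eta)+C_1\eta/|\cI|$ satisfies
\begin{equation}\label{mono}
\wh f(2t,\eta)\le\wh f(t,\eta),\qquad\wh f(t,\eta/2)\le\wh f(t,\eta).
\end{equation}
So $\wh f$ decreases both when the interval is lengthened and when $z$ approaches the real axis. This is why the errors telescope.

Among the points $(2^i,2^{-j}\eta_*)$, $i,j\ge0$, choose one, $(t',\eta')$, at which $\wh f$ is within $\delta$ of its infimum over these points. Fix $\eta_0=2^{-j}\eta_*$ so small that $2\eta_0\le\eta'$, $\eta_0\le\delta|\cI|$ and $\langle\omega\rangle_\eta<\delta$ for all $\eta\le\eta_0$.

The only remaining parameter is $t_0$, a power of $2$ with $t_0\ge2\max(t',t_*)$. The symbol $o(1)$ will refer to $t_0\to\infty$. Put
\[
t_k=2^kt_0,\qquad\eta_k=2^{-k}\eta_0,\qquad H=t_0\eta_0,\qquad
\ell=\frac{c_0H}{64},\qquad K=\lceil e^\ell\rceil,
\]
and assume that $\ell\ge1$. For $k\ge0$ let
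\[
\eps_k=\wh f(t_{k-1},\eta_{k-1})-\wh f(t_{k+1},\eta_{k+1})+\eta_k/|\cI| .
\]
By \eqref{mono} and the choice of $(t',\eta')$,
\begin{equation}\label{sum}
\sum_{k\ge0}\eps_k\le4\delta ,
\end{equation}
and
\begin{equation}\label{osc}
|f(t_i,\eta_j)-f(t_k,\eta_k)|\le C\eps_k\qquad\text{if }|i-k|\le1,\ |j-k|\le1 .
\end{equation}
We shall estimate, from above and from below, the averages
\[
\cM_k=\langle M_{t_k}\rangle_{\eta_k},\qquad\text{where}\quad
M_t=\mathbf 1_\cD\min\{1,\ g_t/\ell+2\omega\}.
\]

\subsection{Different futures remain separated}

\begin{lemma}\label{step}
Let $k\ge0$ and $t\in\{t_{k-1},t_k\}$. Call a triple exceptional if, at the point $z=\xi+i\eta_k$, we have $\omega<1/2$ and one of the inequalities
\begin{equation}\label{good}
\ff_t\ge2\ell,\qquad\wt\ff_t\ge2\ell,\qquad e_t\le\ell,\qquad\wt e_t\le\ell
\end{equation}
fails. The exceptional triples have measure at most $C\eps_k$, and
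\begin{equation}\label{double}
\langle|M_{2t}-M_t|\rangle_{\eta_k}\le C\eps_k+2e^{-2\ell}.
\end{equation}
\end{lemma}

\begin{proof}
The interval $[\xi-\eta_k,\xi+\eta_k]$ has harmonic measure $1/2$ at $z$. If $\omega(z)<1/2$, it therefore contains a point $\xi_0\notin B$. By \eqref{slope}, the normal derivative of $\ff_t$ at $\xi_0$ is at least $c_0t$. Lemma \ref{strip}(ii) gives
\[
h_{t,\eta_k}(z)\ge c_0t\eta_k/8\ge4\ell .
\]
So failure of the first inequality in \eqref{good} implies $h_{t,\eta_k}-\ff_t>2\ell$ at $z$. By \eqref{def1}, \eqref{def2} and \eqref{osc}, both $e_t$ and $h_{t,\eta_k}-\ff_t$ have average at most $CH\eps_k$ at height $\eta_k$. The same holds for $\wt q$. As $H/\ell=64/c_0$, Markov's inequality proves the first assertion.

If $\omega(z)\ge1/2$, then $M_t(z)=M_{2t}(z)=\mathbf 1_\cD$. Suppose now that \eqref{good} holds. Then $\ff_{2t}\ge\ff_t-e_t\ge\ell$, and \eqref{prod} and \eqref{bounds} give
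\[
d(T_t,T_{2t})\le\exp(e_t-2\ff_t)\le e^{-3\ell}.
\]
The same is true for $\wt q$. By \eqref{tri}, the numbers $d_s=d(T_s,\wt T_s)$ satisfy $|d_{2t}-d_t|\le2e^{-3\ell}$. For $s=t$ and $s=2t$ we have
\[
M_s=\mathbf 1_\cD\min\bigl\{1,\ -\ell^{-1}\log\max(d_s,e^{-\ell})+2\omega\bigr\}.
\]
This expression is Lipschitz in $d_s$ with constant at most $e^\ell$. Hence $|M_{2t}-M_t|\le2e^{-2\ell}$ for every non-exceptional triple, and \eqref{double} follows.
\end{proof}

\begin{proposition}\label{upper}
$\displaystyle\max_{1\le k\le K}\cM_k\le C\delta+o(1)$.
\end{proposition}

\begin{proof}
We first estimate $\cM_1$. Take $k=1$ and $t=t_1$ in Lemma \ref{step}. For a non-exceptional triple,
\[
M_{t_1}\le2\omega+\mathbf 1_\cD\,\mathbf 1_{\{\ff_{t_1}\ge2\ell\}}\min\{1,g_{t_1}/\ell\}
\]
at $\xi+i\eta_1$. The height $\eta_1$ is fixed, and $\ell$ is a fixed positive multiple of $t_1$. By $(*)$, the last term tends to zero almost everywhere as $t_0\to\infty$. Hence
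\begin{equation}\label{start}
\cM_1\le C\delta+o(1).
\end{equation}

Now let $k\ge1$ and $t=t_k$. The continuous function $v=(\ff_t+\wt\ff_t)/\ell-M_t$ is subharmonic in $\C_+$. This is clear outside the event $\cD$, and on $\cD$ it follows from
\[
v=\max\bigl\{(\ff_t+\wt\ff_t)/\ell-1,\ \ \ell^{-1}\log W_t-2\omega\bigr\}.
\]
In the strip $\eta_{k+1}\le\im z\le\eta_{k-1}$ we have $|v|\le C$. By Lemma \ref{strip}(i),
\[
\langle v\rangle_{\eta_k}\le\tfrac23\langle v\rangle_{\eta_{k+1}}+\tfrac13\langle v\rangle_{\eta_{k-1}}+C\eps_k .
\]
By \eqref{osc},
\begin{multline*}
\tfrac23\langle\ff_t\rangle_{\eta_{k+1}}+\tfrac13\langle\ff_t\rangle_{\eta_{k-1}}-\langle\ff_t\rangle_{\eta_k}\\
=H\bigl(\tfrac13f(t,\eta_{k+1})+\tfrac23f(t,\eta_{k-1})-f(t,\eta_k)\bigr)\le CH\eps_k ,
\end{multline*}
and $\wt\ff_t$ has the same averages as $\ff_t$. Together these estimates give
\[
\tfrac23\langle M_{t_k}\rangle_{\eta_{k+1}}+\tfrac13\langle M_{t_k}\rangle_{\eta_{k-1}}\le\cM_k+C\eps_k .
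\]
We use \eqref{double} at the heights $\eta_{k+1}$ and $\eta_{k-1}$ to replace $t_k$ by $t_{k+1}$ and $t_{k-1}$, respectively. The result is
\[
2\cM_{k+1}-\cM_k\le2\cM_k-\cM_{k-1}+C(\eps_{k-1}+\eps_k+\eps_{k+1}+e^{-2\ell}).
\]
Sum these inequalities, using \eqref{sum} and $\cM_0\ge0$. For $1\le k\le K$ we obtain
\[
2\cM_{k+1}-\cM_k\le\cM_*:=2\cM_1+C\delta+CKe^{-2\ell}.
\]
Since $\cM_1\le\cM_*$, induction gives $\cM_k\le\cM_*$ for $1\le k\le K$. It remains to use \eqref{start} and $Ke^{-2\ell}=o(1)$.
\end{proof}

\subsection{A common past forces a small angle}
So far we have not used the equality of $q$ and $\wt q$ on $\R_-$. The next proposition plays the role of the reflectionless property in the selfadjoint theory.

\begin{proposition}\label{lower}
$\displaystyle\max_{1\le k\le K}\cM_k\ge\tfrac15\bigl(\PP(\cD)-\delta\bigr)-o(1)$.
\end{proposition}

\begin{proof}
Suppressing $\xi$, put
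\[
A_k^-=\frac1{t_k}\int_{-t_k}^0N(x)\,dx,\qquad
R_k(s)=\eta_k\int_0^{st_k}\bigl(N(x)-A_k^-\bigr)\,dx,\quad0\le s\le1 .
\]
The matrix $A_k^-$ depends only on $q|_{\R_-}$, so it is the same for $q$ and $\wt q$.

\emph{Step 1: choice of a scale.} By unitarity and the cocycle identity, the continuous positive definite kernel $\E\tr N(x)N(x')$ depends only on $x-x'$. By Bochner's theorem it is the Fourier transform of a measure $\sigma_\xi$ of mass $\tr S^2$. Therefore
\[
\E\tr R_k(s)^2=H^2\int_\R|r(s,t_k\lambda)|^2\,d\sigma_\xi(\lambda),
\]
where
\[
r(s,\lambda)=\int_0^se^{i\lambda x}dx-s\int_{-1}^0e^{i\lambda x}dx .
\]
We have $|r(s,\lambda)|\le\min(|\lambda|,4/|\lambda|)$. Since $t_k=2^kt_0$, it follows that $\sum_k\E\|R_k(s)\|^2\le CH^2$, uniformly in $s$ and $\xi$.

Further, $R_k(0)=0$ and $\|R_k'\|\le2nH$, so
\[
\max_s\|R_k(s)\|^3\le6nH\int_0^1\|R_k(s)\|^2\,ds .
\]
Hence there is $k\in\{1,\dots,K\}$ for which the average of $\max_s\|R_k(s)\|^3$ over all triples is at most $CH^3/K$. Fix this $k$. By Markov's inequality,
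\begin{equation}\label{small}
\max_s\|R_k(s)\|\le e^{-\ell/4},\qquad\max_s\|\wt R_k(s)\|\le e^{-\ell/4}
\end{equation}
outside a set of triples of measure at most $CH^3e^{-\ell/4}=o(1)$.

The matrix $A_k^-$ is unitarily equivalent to $A_{t_k}(\xi;\tau_{-t_k}q)$. By stationarity and \eqref{B},
\begin{equation}\label{top}
\lambda_1:=\lmax(A_k^-)\ge c_0
\end{equation}
outside a set of triples of measure at most $\delta$.

\emph{Step 2: the transfer matrix at this scale.} Consider a triple satisfying \eqref{small} and \eqref{top}, and let $z=\xi+i\eta_k$. By \eqref{inter}, the matrix $X(s)=T_{st_k}(\xi)^{-1}T_{st_k}(z)$ solves $X'=HN(st_k)X$. For $Z=(I-R_k)X$ this gives
\[
Z'=H(A_k^--R_kN)(I-R_k)^{-1}Z=H\bigl(A_k^-+O(e^{-\ell/4})\bigr)Z,\qquad Z(0)=I .
\]
Since $\|e^{sHA_k^-}\|=e^{sH\lambda_1}$ for $s\ge0$, Duhamel's formula and Gronwall's inequality yield
\[
e^{-H\lambda_1}\|Z(1)-e^{HA_k^-}\|\le\exp(CHe^{-\ell/4})-1 .
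\]
The matrix $A_k^-$ is an average of unitary conjugates of $S$, so the sum of its two largest eigenvalues is at most $0$. Thus $\lambda_1$ is simple, and its rank one eigenprojection $\Pi$ satisfies $\|e^{-H\lambda_1}e^{HA_k^-}-\Pi\|\le e^{-2c_0H}$. For large $t_0$ we conclude that
\[
e^{-H\lambda_1}X(1)=\Pi+O(He^{-\ell/4}),\qquad e^{-H\lambda_1}\wt X(1)=\Pi+O(He^{-\ell/4}),
\]
with the same $\Pi$. As $W(\Pi,\Pi)=0$, we obtain
\[
d\bigl(T_{t_k}(z),\wt T_{t_k}(z)\bigr)=d\bigl(X(1),\wt X(1)\bigr)\le CHe^{-\ell/4}\le e^{-\ell/5}
\]
when $t_0$ is large. So $g_{t_k}(z)\ge\ell/5$ and $M_{t_k}(z)\ge\frac15\mathbf 1_\cD$. This holds outside a set of triples of measure $\delta+o(1)$, which proves the proposition.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Compare Propositions \ref{upper} and \ref{lower} and let $t_0\to\infty$. This gives \eqref{goal}. Since $\delta$ is arbitrary and $C$ does not depend on it, $\PP(\cD)=0$. Theorem \ref{main2} is proved.

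If $p=m=1$ and $\mu(\R)>0$, then $b<1$ on a set of positive measure by Proposition \ref{sumrule}. So Theorem \ref{main1} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main1} and Proposition \ref{sumrule}, $\mu(\R)=0$ and $c=0$ a.e. This is (i). For $t=2^k$ we have $0\le\gamma\le F_t$, so \eqref{c} and \eqref{slope} give $\limsup_{\eta\downarrow0}\gamma(\xi+i\eta)/\eta\le c(\xi)$. This proves (ii).

For (iii) we use two results of \cite{BKMMW}, which apply because the scalar operator is $j$-symmetric. First, near each point of $\wh\rho(D^+_{\min}(Q))$ there is a Weyl solution $\Psi(\cdot,z)\ne0$ holomorphic in $z$ \cite[Section 4.2]{BKMMW}. Second, $\dom D^+_{\min}(Q)$ consists of the elements of the maximal domain which vanish at $0$ \cite[Section 3.3]{BKMMW}.

Let $q\in\Omega_1$, and suppose that $\wh\rho(D^+_{\min}(Q))$ contains a half-disc $\mathcal U$ as in (iii). Locally in $\mathcal U$, the subharmonic functions $t^{-1}\log|\Psi(t,z)|$, $t\ge1$, are uniformly bounded and converge to $-\gamma(z)$ at typical points. So $\Delta\gamma\le0$, and $\gamma$ is harmonic in $\mathcal U$. It satisfies $0\le\gamma\le\im z$, and by (ii) its normal derivative vanishes at some point of the diameter. By Hopf's lemma $\gamma=0$ in $\mathcal U$.

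Take a typical $z\in\mathcal U$. All solutions of $D(Q)y=zy$ grow subexponentially. As $\det Y_t=1$, one of them, $y$, is not in $L^2(\R_+,\C^2)$. Put $\chi_\eps(x)=\min(x,1)e^{-\eps x}$. Then $\chi_\eps y\in\dom D^+_{\min}(Q)$, and as $\eps\downarrow0$ we have $\|\chi_\eps y\|\to\infty$ and
\[
\|(D(Q)-z)\chi_\eps y\|=\|\chi_\eps'y\|\le O(1)+\eps\|\chi_\eps y\| .
\]
This contradicts $z\in\wh\rho(D^+_{\min}(Q))$. Finally, extension by zero shows that the resolvent set of the operator on the line is contained in $\wh\rho(D^+_{\min}(Q))$.
\end{proof}

\begin{remark}\label{rem-sharp}
(i) Let one entry of $q$ be a non-deterministic scalar potential and let the other entries vanish. On $\C_+$ the function \eqref{gamma} then equals that of the scalar problem, so $b=1$ a.e. Hence the constant $1$ in Theorem \ref{main2} cannot be increased, for any $p$ and $m$.

(ii) For a constant scalar $q\ne0$ one has $\gamma(z)=|\im\sqrt{z^2+|q|^2}|$ and $c(\xi)=|\xi|/\sqrt{\xi^2+|q|^2}$. So the hypothesis of Theorem \ref{main1} is compatible with non-real spectrum.

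(iii) Some structure of $Q$ is necessary. If $Q$ is bounded and strictly triangular, the Lyapunov exponents are those of the free operator, however random $Q$ is.

(iv) Our results concern the density of states and the real axis. We do not prove that the non-real states are given by square integrable eigenfunctions. We also do not know whether $\mu$ can charge the non-real zeros of $\gamma$ for a non-deterministic scalar potential.
\end{remark}

\begin{remark}
Several ingredients have antecedents. For $p=m=1$, $g_t$ is a Gromov product in hyperbolic three-space, and $\beta_t$ is built from a Busemann function. Averages like $A_t(\xi)$ define the degree of an $SU(2)$ cocycle \cite{Fra}. Ergodic averaging of transfer matrices at distance $O(1/t)$ from a real energy was used in the selfadjoint case in \cite{ALS}. Step 1 of Proposition \ref{lower} is the usual spectral proof of a square function inequality for ergodic averages; compare \cite{JOR}.
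\end{remark}

\end{document}
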